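\documentclass[10pt]{amsart}

\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\down}{^{\downarrow}}

\begin{document}

\title[A multiplicative Ketonen theorem]{Free products of countable Boolean algebras:\\ a multiplicative Ketonen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ketonen proved that every countable commutative semigroup is represented by countable Boolean algebras under direct product.
Trnkov\'a showed that this fails for the free product.
We determine what happens instead.
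A countable commutative semigroup is represented by free products of countable Boolean algebras with infinitely many atoms
if and only if its divisibility relation is antisymmetric.
An ordered semigroup is so represented, with the order corresponding to direct factors,
if and only if it satisfies $s \leq st$.
With no restriction on the atoms, a periodic or cancellative countable commutative semigroup is represented
precisely when all its subgroups are trivial.
For finite semigroups, therefore, the obstruction found by Trnkov\'a is the only one.
\end{abstract}
\maketitle

\section{Introduction}

The isomorphism types of countable Boolean algebras carry two operations,
\begin{center}
direct product and free product,
\end{center}
which correspond under Stone duality to the disjoint union and the Cartesian product of closed subsets of the Cantor set.
The semigroups that arise from the first operation have been known since Ketonen's solution of Tarski's cube problem \cite{Ket}.
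The goal of this paper is to find those that arise from the second.
We prove three theorems, the last of which gives the answer.
We begin with the definitions needed to state them.

Throughout, semigroups are commutative, $\N = \{1,2,\ldots\}$, and a {\em space} is a compact metrizable zero-dimensional space.
We write $X + Y$ for the disjoint union and $X \cong Y$ for homeomorphism.
We write $X \sqsubseteq Y$ if $X$ is homeomorphic to a clopen subset of $Y$.
In the dual language, this says that the algebra of $X$ is a direct factor of the algebra of $Y$.
A space is {\em atomic} if its isolated points are dense, and {\em rich} if it has infinitely many isolated points.
The Cantor set is denoted by $\mathcal{C}$, and the discrete space with $n$ points by $n$.

Ketonen's theorem \cite{Ket} reads as follows.
See \cite{Pierce2} for an exposition and \cite{GHM} for a recent strengthening.

\begin{theorem}[Ketonen]\label{ketonen}
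For each countable semigroup $S$ there are pairwise non-homeomorphic spaces $X_{s}$, where $s \in S$, such that $X_{st} \cong X_{s} + X_{t}$.
\end{theorem}

In this paper, a {\em representation} of $S$ is a family of pairwise non-homeomorphic non-empty spaces $X_{s}$ such that
$$X_{st} \cong X_{s} \times X_{t}.$$
If arbitrary topological spaces were allowed, every semigroup would have a representation \cite{T1}.
If non-metrizable Boolean spaces were allowed, every abelian group would have one \cite{AKT}.
Even among our spaces, square roots need not be unique \cite{Mar,TK}.
However, Trnkov\'a proved in 1980 that the analogue of Ketonen's theorem is false \cite{T3}.

\begin{theorem}[Trnkov\'a]\label{trnkova}
If $X$ is a space and $X^{m} \cong X^{n}$, where $1 \leq m < n$, then $X^{m} \cong X^{m+1}$.
\end{theorem}

This leaves the problem of deciding which semigroups do have representations.
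We know of no earlier solution, even for finite semigroups.

Our first theorem is a tool for building spaces with prescribed products.
Let $\prec$ be a transitive relation on a countable set $P$.
It may happen that $p \prec p$.
We write $q \preceq p$ if $q \prec p$ or $q = p$.
A {\em model} of $(P,\prec)$ is a family of non-empty spaces $X_{p}$, where $p \in P$, with the following two properties.
\begin{enumerate}
\item[(M1)] If $q \prec p$ then $X_{p} \cong X_{p} + X_{q}$.
\item[(M2)] Every finite clopen partition of $X_{p}$ has a finite clopen refinement in which one block is homeomorphic to $X_{p}$
and each of the other blocks is homeomorphic to $X_{q}$ for some $q \prec p$.
\end{enumerate}
On $P \times P$, define $(p',q') \prec (p,q)$ to mean that $p' \preceq p$ and $q' \preceq q$, and that at least one of $p' \prec p$ and $q' \prec q$ holds.
This relation is transitive.
If $P$ is a monoid, we say that $\prec$ satisfies the {\em Leibniz rule} if for all $p,q \in P$ we have
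$$\{r \colon r \prec pq\} = \{p'q' \colon (p',q') \prec (p,q)\}.$$

\noindent
{\bf Product Theorem} {\em Let $P$ be a countable monoid with a transitive relation $\prec$ satisfying the Leibniz rule.
Then $(P,\prec)$ has a model, and in every model we have $X_{pq} \cong X_{p} \times X_{q}$.}\\

This theorem says nothing about whether the spaces $X_{p}$ are distinct, and in general they are not.
The difficulty lies in keeping them apart.
For example, suppose that $S$ is the additive semigroup of positive rationals.
Then each $X_{s}$ is a product of arbitrarily many factors $X_{s/n}$,
so we cannot hope to recognize it by counting occurrences of some indecomposable factor.
We shall instead plant in $X_{s}$ an infinite configuration of marker spaces.
The configuration can be shared out between the factors in every factorization of $s$,
but it occurs as a whole in $X_{t}$ only when it is required to.

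An {\em ordered semigroup} is a semigroup with a partial order such that $s \leq t$ implies $su \leq tu$.
It is {\em positive} if $s \leq st$ for all $s$ and $t$.
Representations in which the order corresponds to $\sqsubseteq$ are the sum-productive representations of \cite{T2}.
Our second theorem says when they exist.\\

\noindent
{\bf Order Theorem} {\em Let $S$ be a countable ordered semigroup. The following are equivalent.
\begin{enumerate}
\item $S$ is positive.
\item $S$ has a representation by rich spaces in which $X_{s} \sqsubseteq X_{t}$ if and only if $s \leq t$.
\item $S$ has a representation as in {\rm (2)} in which the spaces are atomic and $X_{s} + X_{t} \cong X_{t}$ whenever $s \leq t$.
\end{enumerate}}

In a semigroup, we say that $s$ {\em divides} $t$ if $s = t$ or $su = t$ for some $u$.
The semigroup is {\em $\mathcal{J}$-trivial} if divisibility is antisymmetric.
Our third theorem is the multiplicative counterpart of Theorem~\ref{ketonen}.\\

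\noindent
{\bf Representation Theorem} {\em A countable semigroup has a representation by rich spaces if and only if it is $\mathcal{J}$-trivial.
In that case the spaces may be chosen to be atomic, and such that $X_{t} \cong X_{s} \times Z$ for some space $Z$ only when $s$ divides $t$.}

\begin{remark}{\em The only non-empty spaces that are not rich are $\mathcal{C}$ and the spaces $n$ and $n + \mathcal{C}$.
Multiplication by $n$ is repeated addition, so these spaces bring the additive theory back in.
We do not classify all the semigroups that can be represented with their help.
We do show in Section~4 that they contribute nothing new for periodic or cancellative semigroups.}
\end{remark}

The three theorems are proved in Section~2, and examples are given in Section~3.
The Product Theorem is in substance known.
Its spaces are the duals of the primitive Boolean algebras of Hanf \cite{Hanf} and Williams \cite{Will},
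whose free products were studied by Pierce \cite{Pierce1}.
We include a proof of the form that we need.
The necessity half of the Representation Theorem is an easy consequence of Vaught's observation that $X + 1 \cong X$ for rich $X$.
What is new is the existence of the representations.
The only substantial result that their construction takes on trust is Vaught's criterion, which is stated below.

\section{Proofs of the main theorems}

\subsection{The Product Theorem}

The following is Vaught's isomorphism criterion, translated into the language of spaces; see \cite[Section~5]{Kop}.

\begin{proposition}[Vaught]\label{vaught}
Let $R$ be a binary relation on spaces, including the empty space, such that $X \,R\, Y$ implies the following.
\begin{enumerate}
\item $X$ is empty if and only if $Y$ is empty.
\item For each clopen $U \subseteq X$ there is a clopen $V \subseteq Y$ such that $U \,R\, V$ and $(X \setminus U) \,R\, (Y \setminus V)$.
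\item For each clopen $V \subseteq Y$ there is a clopen $U \subseteq X$ such that the same two relations hold.
\end{enumerate}
Then $X \,R\, Y$ implies that $X \cong Y$.
\end{proposition}

We first show that models exist.
We use the space of filters of a semilattice of paths, topologized as in \cite[Section~2.2]{Law}.

\begin{lemma}\label{existence}
Every countable set $P$ with a transitive relation $\prec$ has a model.
\end{lemma}
\begin{proof}
Form the directed graph with vertex set $P$ which has countably infinitely many edges from $p$ to $q$ when $q \prec p$, and none otherwise.
Let $E_{p}$ be the set of finite paths starting at $p$, including the empty path.
Let $X_{p}$ be the set of non-empty subsets of $E_{p}$ which are closed under taking prefixes and in which any two paths are prefix-comparable.
This is a non-empty closed subset of $\{0,1\}^{E_{p}}$, and so is a space.

Let $\alpha \in E_{p}$ end at $q$, and let $F$ be a finite set of edges leaving $q$.
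Define the clopen set
$$Z(\alpha,F) = \{x \in X_{p} \colon \alpha \in x \text{ and } \alpha e \notin x \text{ for all } e \in F\}.$$
Removing $F$ does not change the number of edges from $q$ to any given vertex.
Thus, by deleting the prefix $\alpha$ and renaming the next edge, we obtain a homeomorphism $Z(\alpha,F) \cong X_{q}$.

Let $\varepsilon$ be the empty path at $p$, and let $e$ be an edge from $p$ to $q$.
Then $X_{p}$ is the disjoint union of $Z(\varepsilon,\{e\})$ and $Z(e,\emptyset)$.
This proves (M1).

Now take a finite clopen partition of $X_{p}$.
There is a non-empty finite prefix-closed set $\Phi \subseteq E_{p}$ such that the block containing $x$ depends only on $x \cap \Phi$.
For $\alpha \in \Phi$, put $F_{\alpha} = \{e \colon \alpha e \in \Phi\}$.
Then $x \in Z(\alpha,F_{\alpha})$ precisely when $\alpha$ is the longest path in $x \cap \Phi$.
It follows that the sets $Z(\alpha,F_{\alpha})$ form a refinement of the given partition.
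The block belonging to $\varepsilon$ is homeomorphic to $X_{p}$.
Every other $\alpha$ ends at a vertex $q \prec p$, by transitivity.
This proves (M2).
\end{proof}

\begin{lemma}\label{comparison}
Let $(X_{p})$ be a model of $(P,\prec)$ and let $(Y_{q})$ be a model of $(Q,\prec)$.
Let $\pi \colon Q \rightarrow P$ be a function such that
$$\pi(\{q' \colon q' \prec q\}) = \{p \colon p \prec \pi(q)\}$$
for all $q \in Q$.
Then $Y_{q} \cong X_{\pi(q)}$.
\end{lemma}
\begin{proof}
Define $Y \,R\, X$ if there are $q_{1},\ldots,q_{n} \in Q$, where $n \geq 0$, such that
$$Y \cong Y_{q_{1}} + \cdots + Y_{q_{n}} \quad\text{and}\quad X \cong X_{\pi(q_{1})} + \cdots + X_{\pi(q_{n})}.$$
We check the conditions of Proposition~\ref{vaught}.
The first is clear.
The relation $R$ is closed under finite disjoint unions, so for the other two we may assume that $Y = Y_{q}$ and $X = X_{\pi(q)}$.

Let $U \subseteq Y_{q}$ be clopen.
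By (M2), there is a partition of $Y_{q}$ into clopen copies of $Y_{q}, Y_{q_{1}},\ldots,Y_{q_{k}}$, where $q_{i} \prec q$,
such that $U$ is a union of blocks.
We have that $\pi(q_{i}) \prec \pi(q)$.
By repeated use of (M1), there is therefore a partition of $X_{\pi(q)}$ into clopen copies of $X_{\pi(q)}, X_{\pi(q_{1})},\ldots,X_{\pi(q_{k})}$.
Let $V$ be the union of the blocks that correspond to those in $U$.
This proves (2).

Let $V \subseteq X_{\pi(q)}$ be clopen.
By (M2), it is a union of blocks of a partition into clopen copies of $X_{\pi(q)}, X_{p_{1}},\ldots,X_{p_{k}}$, where $p_{i} \prec \pi(q)$.
By assumption, $p_{i} = \pi(q_{i})$ for some $q_{i} \prec q$.
We now use (M1) in $Y_{q}$ in the same way to prove (3).
\end{proof}

\begin{center}
{\bf Proof of the Product Theorem}
\end{center}

\begin{proof}
A model exists by Lemma~\ref{existence}.
Let $(X_{p})$ be any model.
We claim that the spaces $X_{p} \times X_{q}$ form a model of $(P \times P,\prec)$.

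If $p' \prec p$ then $X_{p} \times X_{q}$ absorbs $X_{p'} \times X_{q}$ under disjoint union, and similarly in the second coordinate.
If also $q' \prec q$ then $X_{p'} \times X_{q}$ absorbs $X_{p'} \times X_{q'}$, and hence so does $X_{p} \times X_{q}$.
This proves (M1).
By compactness, each finite clopen partition of $X_{p} \times X_{q}$ is refined by the product of a finite clopen partition of $X_{p}$ and one of $X_{q}$.
Refining these two partitions by (M2), we obtain (M2) for the product.

The Leibniz rule says exactly that the multiplication map $P \times P \rightarrow P$ satisfies the hypothesis of Lemma~\ref{comparison}.
Hence $X_{p} \times X_{q} \cong X_{pq}$.
\end{proof}

\subsection{The Order Theorem}

Let $S$ be a countable positive semigroup.
Adjoin a new identity $1$ as a least element.
The result is a positive monoid, which we shall enlarge in three steps to a monoid satisfying the Leibniz rule.
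Observe that in any positive monoid $1$ is the least element, so that $mn = 1$ implies $m = n = 1$.

\begin{center}
{\bf Step~1}
\end{center}

We say that a positive monoid has {\em refinement} if whenever $c_{1} \cdots c_{k} \leq ab$ there are factorizations $c_{i} = x_{i}y_{i}$ such that
$x_{1} \cdots x_{k} \leq a$ and $y_{1} \cdots y_{k} \leq b$.
The next lemma is an ordered version of a familiar embedding theorem for conical monoids; compare \cite{Weh}.

\begin{lemma}\label{refinement}
Every countable positive monoid $M$ is an ordered submonoid of a countable positive monoid with refinement.
\end{lemma}
\begin{proof}
It is enough to provide the factorizations for a single inequality $c_{1} \cdots c_{k} \leq ab$.
We may then treat all the inequalities of $M$ in turn, take the union, and repeat the whole process countably many times.

Let $F$ be the free commutative monoid on new symbols $x_{1},\ldots,x_{k},y_{1},\ldots,y_{k}$.
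Write the elements of $M \times F$ as products $mf$.
A {\em cover} of $f = \prod_{i} x_{i}^{r_{i}}y_{i}^{s_{i}}$ is a tuple $(\alpha,\beta,\gamma_{1},\ldots,\gamma_{k})$ of non-negative integers such that
$$r_{i} \leq \alpha + \gamma_{i} \quad\text{and}\quad s_{i} \leq \beta + \gamma_{i}$$
for all $i$.
Its {\em cost} is the element $a^{\alpha}b^{\beta}\prod_{i} c_{i}^{\gamma_{i}}$ of $M$.
Let $L(mf)$ be the set of all $u \in M$ such that $u \leq m\kappa$ whenever $\kappa$ is the cost of a cover of $f$.
We claim the following.
\begin{enumerate}
\item[(a)] $L(m) = \{u \in M \colon u \leq m\}$.
\item[(b)] If $m \leq m'$ and $f,g \in F$ then $L(mf) \subseteq L(m'fg)$.
\item[(c)] $L(mfx_{1} \cdots x_{k}) \subseteq L(maf)$ and $L(mfy_{1} \cdots y_{k}) \subseteq L(mbf)$.
\item[(d)] $L(mfx_{i}y_{i}) = L(mc_{i}f)$.
\end{enumerate}
Statement (a) holds because the zero tuple is a cover of $1$ and has the least possible cost.
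Statement (b) holds because every cover of $fg$ is a cover of $f$.
For (c), increase $\alpha$ or $\beta$ by $1$ in a cover of $f$.

To prove (d), observe that increasing $\gamma_{i}$ by $1$ multiplies the cost by $c_{i}$,
and gives a bijection from the covers of $f$ to those covers of $fx_{i}y_{i}$ in which $\gamma_{i} \geq 1$.
A cover of $fx_{i}y_{i}$ with $\gamma_{i} = 0$ has $\alpha,\beta \geq 1$.
In that case $(\alpha-1,\beta-1,\gamma_{1}+1,\ldots,\gamma_{k}+1)$ is another cover,
and its cost is less than or equal to that of the first because $c_{1} \cdots c_{k} \leq ab$.
Thus the covers with $\gamma_{i} = 0$ may be ignored, and (d) follows.

For $p,q \in M \times F$, define $p \leq q$ if $L(pw) \subseteq L(qw)$ for all $w \in M \times F$.
This is a preorder compatible with multiplication.
By (a) and (b), it restricts to the given order on $M$ and has $1$ as a least element.
Identify $p$ and $q$ whenever $p \leq q \leq p$.
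The quotient is a countable positive monoid containing $M$, and by (c) and (d) it contains the required factorizations.
\end{proof}

From now on, $M$ is a fixed countable positive monoid with refinement, and $S$ is an ordered subsemigroup of $M \setminus \{1\}$.

\begin{center}
{\bf Step~2}
\end{center}

We now attach sets to the elements of $M$ in such a way that factorizations correspond to partitions.
The underlying idea is that of a $V$-measure \cite{Dob}, although in our setting the partitions can be chosen freely.

Construct a countable forest whose nodes $v$ carry labels $\ell(v) \in M \setminus \{1\}$ as follows.
For each $m \neq 1$ there are countably infinitely many roots with label $m$.
For each node $v$ and each factorization $\ell(v) = m_{1}m_{2}$ with $m_{1},m_{2} \neq 1$,
the node $v$ has a pair of children with labels $m_{1}$ and $m_{2}$.
Different factorizations are given disjoint pairs.

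A {\em selection} is a set of nodes that contains exactly one root,
contains the parent of each of its other members,
and contains exactly one node from each pair of children of each of its members.
Let $[v]$ be the set of selections containing $v$.
Let $\B$ be the ring of sets generated by the $[v]$, that is, their closure under finite unions, intersections and differences.
This ring is countable.

\begin{lemma}\label{forest}\mbox{}
\begin{enumerate}
\item If $\ell(v) = m_{1}m_{2}$ then $[v] = U_{1} \cup U_{2}$, where $U_{j} = \emptyset$ if $m_{j} = 1$,
and otherwise $U_{j} = [v_{j}]$ for a node $v_{j}$ with label $m_{j}$.
\item Let $v$ be a root. If $[v] \subseteq [v_{1}] \cup \cdots \cup [v_{k}]$, where $k \geq 0$, then $\ell(v) \leq \ell(v_{1}) \cdots \ell(v_{k})$.
In particular, $[v] \neq \emptyset$.
\item For each $A \in \B$ and each $m \neq 1$, there is a root $v$ with label $m$ such that $[v] \cap A = \emptyset$.
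\end{enumerate}
\end{lemma}
\begin{proof}
(1) If one of the factors is $1$, use $v$ itself for the other.
Otherwise use the corresponding pair of children.

(2) For a node $u$, let $\pi(u)$ be the product of the labels $\ell(v_{i})$ over those indices $i$ for which $v_{i}$ is $u$ or a descendant of $u$.
Call $u$ {\em deficient} if $\ell(u) \nleq \pi(u)$.
By positivity, none of the $v_{i}$ is deficient.
If $u_{1},u_{2}$ is a pair of children of $u$ and neither is deficient, then
$$\ell(u) = \ell(u_{1})\ell(u_{2}) \leq \pi(u_{1})\pi(u_{2}) \leq \pi(u).$$
Thus every pair of children of a deficient node contains a deficient node.
If $v$ were deficient, we could therefore build, one level at a time, a selection which contains $v$ and consists of deficient nodes.
It would lie in $[v]$ but in none of the $[v_{i}]$.
Hence $\ell(v) \leq \pi(v) \leq \ell(v_{1}) \cdots \ell(v_{k})$.

(3) The selections belonging to $A$ involve only finitely many roots.
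\end{proof}

Choose a sequence $(\xi_{n})_{n \in \N}$ of selections such that each non-empty member of $\B$ contains $\xi_{n}$ for infinitely many $n$.
The map $A \mapsto \{n \colon \xi_{n} \in A\}$ is injective and preserves unions, intersections and differences.
We use it to regard $\B$ as a ring of subsets of $\N$.
Lemma~\ref{forest} remains true, and now {\em every non-empty member of $\B$ is infinite}.

Let $T = M \times \B$, with multiplication $(m,A)(n,B) = (mn,A \cup B)$.
This is a countable monoid whose identity $1 = (1,\emptyset)$ is its only unit.
Define $(n,B) \leq (m,A)$ if there are nodes $v_{1},\ldots,v_{k}$, where $k \geq 0$, such that
$$B \subseteq A \cup [v_{1}] \cup \cdots \cup [v_{k}] \quad\text{and}\quad n\,\ell(v_{1}) \cdots \ell(v_{k}) \leq m.$$
For $\tau \in T$, put
$$\tau\down = \{\sigma \in T \colon \sigma \leq \tau\} \quad\text{and}\quad \supp(\tau) = \bigcup \{B \colon (1,B) \leq \tau\}.$$
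Products of subsets of a monoid are always taken elementwise.

\begin{lemma}\label{T}\mbox{}
\begin{enumerate}
\item The relation $\leq$ is a preorder on $T$, and $1 \leq \tau$ for all $\tau$.
\item $(1,A)\down = \{(1,B) \colon B \in \B,\ B \subseteq A\}$. Thus $1\down = \{1\}$ and $\supp(1,A) = A$.
\item $(\tau_{1}\tau_{2})\down = \tau_{1}\down\tau_{2}\down$.
\item If $\sigma \leq \tau$ then $\supp(\sigma) \subseteq \supp(\tau)$. Also $\supp(\tau_{1}\tau_{2}) = \supp(\tau_{1}) \cup \supp(\tau_{2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For transitivity, concatenate the two lists of nodes.
For the other assertions, use the empty list.

(2) If $n\,\ell(v_{1}) \cdots \ell(v_{k}) \leq 1$ then $n = 1$ and $k = 0$.

(3) Concatenating lists shows that the right-hand side is contained in the left.
For the converse, let $\tau_{j} = (m_{j},A_{j})$, and let $(n,B) \leq \tau_{1}\tau_{2}$ be witnessed by $v_{1},\ldots,v_{k}$.
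By refinement, there are factorizations $n = n_{1}n_{2}$ and $\ell(v_{i}) = l_{i1}l_{i2}$ such that $n_{j}\prod_{i} l_{ij} \leq m_{j}$ for $j = 1,2$.
Write $[v_{i}] = U_{i1} \cup U_{i2}$ as in Lemma~\ref{forest}(1), and put
$$B_{j} = B \cap \Bigl(A_{j} \cup \bigcup_{i} U_{ij}\Bigr).$$
Then $(n_{j},B_{j}) \leq \tau_{j}$ and $(n,B) = (n_{1},B_{1})(n_{2},B_{2})$.

(4) The first assertion follows from transitivity.
By (1) and (3), we have $\tau_{j} \leq \tau_{1}\tau_{2}$, which gives one inclusion in the second.
The other inclusion follows from (3), because every factorization of $(1,B)$ has the form $(1,B_{1})(1,B_{2})$ with $B = B_{1} \cup B_{2}$.
\end{proof}

\begin{center}
{\bf Step~3}
\end{center}

The last step makes supports visible in the topology.
As in \cite{Ket}, this is done by means of Cantor--Bendixson ranks.

Let $W$ be the free commutative monoid on the symbols $z,g_{1},g_{2},\ldots$, and put $P = T \times W$.
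We write the elements of $P$ uniquely in the form $\tau w$, and we count $1$ as a power of $z$.
For $\tau \neq 1$, let $W_{\tau}$ be the submonoid of $W$ generated by $z$ together with the $g_{n}$ for which $n \in \supp(\tau)$.
Put $W_{1} = \{1\}$.
By Lemma~\ref{T}, we have $W_{\sigma\tau} = W_{\sigma}W_{\tau}$, and $\sigma \leq \tau$ implies that $W_{\sigma} \subseteq W_{\tau}$.
Define the following subsets of $P$:
$$D(\tau) = \tau\down W_{\tau}, \qquad D(z) = \{1,z\}, \qquad D(g_{n}) = \{g_{n},1,z,\ldots,z^{n}\}.$$
By Lemma~\ref{T}, we have $D(1) = \{1\}$ and $D(\sigma\tau) = D(\sigma)D(\tau)$.
Since $W$ is free, $D$ extends uniquely to the whole of $P$ in such a way that
$$D(pq) = D(p)D(q).$$
In particular, $D(z^{k}) = \{1,z,\ldots,z^{k}\}$.
Define $q \prec p$ to mean that $q \in D(p)$, with the exception that no power of $z$ is related to itself.

\begin{lemma}\label{P}\mbox{}
\begin{enumerate}
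\item $1,p \in D(p)$. Hence $q \in D(p)$ whenever $q$ divides $p$.
\item If $q \in D(p)$ then $D(q) \subseteq D(p)$.
\item The relation $\prec$ is transitive and satisfies the Leibniz rule, and $q \preceq p$ if and only if $q \in D(p)$.
\item $g_{n} \in D(\tau w)$ if and only if $n \in \supp(\tau)$ or $g_{n}$ divides $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This holds for $z$, for the $g_{n}$ and for the elements of $T$, and it passes to products.

(2) This property also passes to products, and it is clear for $z$ and the $g_{n}$.
Let $p = \tau$, and let $q = \sigma w$, where $\sigma \leq \tau$ and $w \in W_{\tau}$.
Then $D(w) \subseteq W_{\tau}$, and so $D(q) = \sigma\down W_{\sigma}D(w) \subseteq \tau\down W_{\tau}$.

(3) The last assertion follows from (1).
Let $r \prec q \prec p$.
Then $r \in D(p)$ by (2).
If $p = z^{k}$ then $q = z^{j}$ and $r = z^{i}$, where $i < j < k$, so the exceptional case does not occur.
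Thus $r \prec p$.

We now check the Leibniz rule.
If $p = z^{k}$ and $q = z^{l}$, then both sides are equal to $\{z^{j} \colon j < k + l\}$.
Otherwise we may assume that $p$ is not a power of $z$.
Then neither is $pq$, and $p' \prec p$ for every $p' \in D(p)$.
The two sides are then $D(pq)$ and $D(p)D(q)$, which are equal.

(4) The only factorizations of $g_{n}$ in $P$ are $g_{n} \cdot 1$ and $1 \cdot g_{n}$.
Hence $g_{n} \in D(pq)$ if and only if $g_{n} \in D(p)$ or $g_{n} \in D(q)$.
The result now follows from the definition of $D$ on the generators.
\end{proof}

Let $(X_{p})$ be the model of $(P,\prec)$ constructed in Lemma~\ref{existence}.
By the Product Theorem, $X_{pq} \cong X_{p} \times X_{q}$.
The {\em height} of a non-empty countable space is the index of its last non-empty Cantor--Bendixson derivative.

\begin{lemma}\label{spaces}\mbox{}
\begin{enumerate}
\item If $q \in D(p)$ then $X_{q} \sqsubseteq X_{p}$.
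\item Each clopen subset of $X_{p}$ is a finite disjoint union of clopen copies of spaces $X_{q}$, where $q \in D(p)$.
\item In each finite clopen partition of $X_{p}$, some block contains a clopen copy of $X_{p}$.
\item $X_{z^{k}}$ is countable and has height $k$. If $p$ is not a power of $z$ then $X_{p}$ is uncountable.
\item Every $X_{p}$ is atomic.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three statements follow from (M1), (M2) and Lemma~\ref{P}(3).

(4) By construction, $X_{1}$ is a point and $X_{z}$ is a convergent sequence together with its limit.
The $j$th derivative of $X_{z^{k}} \cong X_{z}^{k}$ consists of the points with at least $j$ coordinates equal to the limit.
Thus the height is $k$.
If $p$ is not a power of $z$ then $p \prec p$, and so $X_{p} \cong X_{p} + X_{p}$.
This is impossible for a non-empty countable space, since its last non-empty derivative is finite.

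(5) By (2), each non-empty clopen set contains a clopen copy of some $X_{q}$, and $X_{1} \sqsubseteq X_{q}$ by (1).
\end{proof}

The spaces $X_{g_{n}}$ are our markers.
For any space $X$, define
$$\Sp(X) = \{n \in \N \colon X_{g_{n}} \sqsubseteq X\}.$$
Clearly $X \sqsubseteq Y$ implies that $\Sp(X) \subseteq \Sp(Y)$.

\begin{lemma}\label{spectrum}
$\Sp(X_{\tau w}) = \supp(\tau) \cup \{n \colon g_{n} \text{ divides } w\}$.
\end{lemma}
\begin{proof}
We begin with two consequences of parts (1), (2) and (4) of Lemma~\ref{spaces}.
First, the countable clopen subsets of $X_{g_{n}}$ are finite unions of copies of the $X_{z^{j}}$ with $j \leq n$.
Comparing heights, we see that
$$X_{z^{k}} \sqsubseteq X_{g_{n}} \quad\text{if and only if}\quad k \leq n. \eqno{(\ast)}$$
Second, each uncountable clopen subset of $X_{g_{n}}$ contains a clopen copy of $X_{g_{n}}$.
Thus if $X_{g_{m}} \sqsubseteq X_{g_{n}}$ then also $X_{g_{n}} \sqsubseteq X_{g_{m}}$, and so $m = n$ by $(\ast)$.

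By Lemma~\ref{P}(4), we have to prove that $X_{g_{n}} \sqsubseteq X_{p}$ if and only if $g_{n} \in D(p)$.
One direction is Lemma~\ref{spaces}(1).
Suppose that $X_{g_{n}} \sqsubseteq X_{p}$.
By Lemma~\ref{spaces}(2), there is an element $q = \sigma u$ of $D(p)$, where $\sigma \in T$ and $u \in W$,
such that $X_{q}$ is uncountable and $X_{q} \sqsubseteq X_{g_{n}}$.
If $\sigma \neq 1$ then $z^{n+1} \in D(\sigma) \subseteq D(q)$, which contradicts $(\ast)$.
Thus $q = u$.
Since $q$ is not a power of $z$, it is divisible by some $g_{m}$.
Then $X_{g_{m}} \sqsubseteq X_{q} \sqsubseteq X_{g_{n}}$, and so $m = n$.
Hence $g_{n} \in D(q) \subseteq D(p)$.
\end{proof}

\begin{center}
{\bf Proof of the Order Theorem}
\end{center}

\begin{proof}
It is immediate that (3) implies (2).
If (2) holds then $X_{t}$ has an isolated point, so that $X_{s} \sqsubseteq X_{s} \times X_{t} \cong X_{st}$.
Thus (2) implies (1).

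Let $S$ be positive, and carry out the three steps above.
For $s \in S$, put $Y_{s} = X_{(s,\emptyset)}$.
Then $Y_{st} \cong Y_{s} \times Y_{t}$.
These spaces are atomic and uncountable by Lemma~\ref{spaces}, and so they are rich.
If $s \leq t$ then $(s,\emptyset) \prec (t,\emptyset)$, and so $Y_{s} + Y_{t} \cong Y_{t}$ by (M1).
It remains to prove that $Y_{s} \sqsubseteq Y_{t}$ implies $s \leq t$.
This will also show that the $Y_{s}$ are pairwise non-homeomorphic.

Suppose that $Y_{s} \sqsubseteq Y_{t}$.
Choose a root $v$ with label $s$, and put $A = [v]$ and $e = (1,A)$.
Then $e \leq (s,\emptyset)$, and so $X_{e} \sqsubseteq Y_{s} \sqsubseteq Y_{t}$.
By Lemma~\ref{spaces}(2), the space $X_{e}$ has a finite partition into clopen copies of spaces $X_{p}$ with $p \in D((t,\emptyset))$.
By Lemma~\ref{spaces}(3), one of these elements $p$ satisfies
$$X_{e} \sqsubseteq X_{p} \sqsubseteq X_{e}.$$
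Hence $\Sp(X_{p}) = \Sp(X_{e}) = A$, by Lemmas~\ref{spectrum} and \ref{T}(2).
Write $p = (m,B)w$, where $(m,B) \leq (t,\emptyset)$ and $w \in W$.

We claim that $m = 1$.
If not, then by Lemma~\ref{forest}(3) there is a root $u$ with label $m$ such that $[u] \cap A = \emptyset$.
But $(1,[u]) \leq (m,B)$, and so the non-empty set $[u]$ is contained in $\supp(m,B) \subseteq \Sp(X_{p}) = A$.
This is a contradiction.

By Lemma~\ref{spectrum}, it now follows that $A = \Sp(X_{p})$ is the union of $B$ and a finite set.
Thus $A \setminus B$ is a finite member of $\B$, and so is empty.
Since $(1,B) \leq (t,\emptyset)$, there are nodes $v_{1},\ldots,v_{k}$ such that
$$[v] \subseteq B \subseteq [v_{1}] \cup \cdots \cup [v_{k}] \quad\text{and}\quad \ell(v_{1}) \cdots \ell(v_{k}) \leq t.$$
By Lemma~\ref{forest}(2), we have $s = \ell(v) \leq t$, as required.
\end{proof}

\subsection{The Representation Theorem}

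We need one more observation, which goes back to Vaught; see \cite{Kop,Pierce2}.

\begin{lemma}\label{absorb}
If $U$ is rich then $X \times U \cong (X \times U) + X$ for every space $X$.
\end{lemma}
\begin{proof}
Choose a convergent sequence $u_{1},u_{2},\ldots$ of distinct isolated points of $U$.
The map that sends $u_{i}$ to $u_{i+1}$ and fixes all other points is a homeomorphism of $U$ onto $U \setminus \{u_{1}\}$.
Hence $U \cong U + 1$.
Now multiply by $X$.
\end{proof}

\begin{center}
{\bf Proof of the Representation Theorem}
\end{center}

\begin{proof}
Let $S$ be represented by rich spaces, and suppose that $t = su$ and $s = tv$.
By Lemma~\ref{absorb}, we have $X_{t} \cong X_{t} + X_{s}$ and $X_{s} \cong X_{s} + X_{t}$.
Thus $X_{s} \cong X_{t}$, and so $s = t$.
It follows that $S$ is $\mathcal{J}$-trivial.

Conversely, a $\mathcal{J}$-trivial semigroup is a positive ordered semigroup under divisibility.
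The Order Theorem gives a representation by rich atomic spaces in which $X_{s} \sqsubseteq X_{t}$ if and only if $s$ divides $t$.
Finally, suppose that $X_{t} \cong X_{s} \times Z$.
Then $Z$ has an isolated point, because $X_{t}$ has one.
Hence $X_{s} \sqsubseteq X_{t}$, and so $s$ divides $t$.
\end{proof}

\section{Examples}

In this section, we apply our theorems to some particular semigroups.
All the spaces obtained are infinite and atomic, and so they are metrizable zero-dimensional compactifications of the discrete space $\N$.

\begin{example}{\em The semigroup generated by $x$ subject to $x^{n} = x^{n+1}$ is $\mathcal{J}$-trivial.
For each $n \geq 1$ there is therefore a space $X$ such that $X,X^{2},\ldots,X^{n}$ are pairwise non-homeomorphic and $X^{n} \cong X^{n+1}$.
Thus every pattern of coincidences among powers that is permitted by Theorem~\ref{trnkova} occurs.}
\end{example}

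\begin{example}{\em Consider the semigroup generated by $x$ and $y$ subject to $x^{k} = y^{k}$.
The relation preserves both the total degree and the exponent of $x$ modulo $k$.
The first fact shows that the semigroup is $\mathcal{J}$-trivial, and the second shows that $x^{n} = y^{n}$ only if $k$ divides $n$.
There are therefore spaces $X$ and $Y$ such that $X^{n} \cong Y^{n}$ precisely when $k$ divides $n$.}
\end{example}

\begin{example}{\em Apply the Order Theorem to the positive rationals with their usual addition and order.
We obtain pairwise non-homeomorphic spaces such that
$$X_{r} \times X_{s} \cong X_{r+s} \quad\text{and}\quad X_{r} + X_{s} \cong X_{\max(r,s)}.$$
Thus the max-plus semiring of positive rationals is a semiring of countable Boolean algebras.
Each of these algebras has an $n$th root with respect to the free product for every $n$, although its free powers are all distinct.}
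\end{example}

\begin{example}{\em Every countable join semilattice, distributive or not, is $\mathcal{J}$-trivial.
It therefore has a representation with $X_{s} \times X_{t} \cong X_{s \vee t}$.
In particular, every countable poset embeds in the poset of spaces that are homeomorphic to their squares, ordered by divisibility.}
\end{example}

\section{A characterization of the representable periodic and cancellative semigroups}

We now allow spaces that are not rich.
The Representation Theorem does not extend to them as it stands.
By Theorem~\ref{ketonen}, applied to the cyclic group of order $3$, there is a space $X$ such that $X \cong X \times 2 \times 2$ but $X \not\cong X \times 2$.
Nevertheless, such spaces cannot be used to create subgroups.

\begin{lemma}\label{groups}
If a semigroup has a representation, then all its subgroups are trivial.
\end{lemma}
\begin{proof}
Let $G$ be a subgroup with identity $e$, and let $i(g)$ be the number of isolated points of $X_{g}$.
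Then $i(gh) = i(g)i(h)$, where $0 \cdot \infty = 0$, and so $i(e)$ is $0$, $1$ or $\infty$.
From $g = ge$ and $e = gg^{-1}$, we deduce that $i(g) = i(e)$ for all $g \in G$.
If this number is $\infty$ then $G$ is $\mathcal{J}$-trivial by the Representation Theorem, applied to its countable subgroups, and so is trivial.
Otherwise each $X_{g}$ is one of $\mathcal{C}$, $1$ and $1 + \mathcal{C}$.
These spaces are homeomorphic to their squares, so that $g^{2} = g$ and $g = e$.
\end{proof}

For the semigroups in the next theorem, this is the only obstruction.

\begin{theorem}
Let $S$ be a countable semigroup which is periodic or cancellative.
Then $S$ has a representation if and only if all its subgroups are trivial.
In particular, a finite semigroup has a representation if and only if it satisfies $x^{n} = x^{n+1}$ for some $n$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{groups}.
Suppose that all the subgroups of $S$ are trivial.
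By the Representation Theorem, it is enough to prove that $s = suv$ implies $s = su$.

If $S$ is periodic then $u^{k} = u^{k+1}$ for some $k$, and so $s = su^{k}v^{k} = su^{k+1}v^{k} = su$.
If $S$ is cancellative then $uv$ is an identity for $S$.
Thus $u$ lies in the group of units, which is trivial, and again $s = su$.

Finally, a finite semigroup has only trivial subgroups precisely when it satisfies $x^{n} = x^{n+1}$ for some $n$.
\end{proof}

\subsection{Concluding remarks}

There are two directions in which one might hope to extend our results, and in each the obvious guess is wrong.

First, a rich space has only countably many rich factors up to homeomorphism, since they are all among its clopen subsets.
This suggests replacing countability in the Representation Theorem by the requirement that each element have countably many divisors.

\begin{proposition}
There is a semilattice of cardinality $\aleph_{1}$, in which every element has finitely many divisors, that has no representation by rich spaces.
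\end{proposition}
\begin{proof}
Take symbols $a$, $c_{i}$ and $d_{i}$, where $i < \omega_{1}$.
Call a set of symbols {\em closed} if it contains $a$ whenever it contains both $c_{i}$ and $d_{i}$ for some $i$.
Let $S$ consist of the non-empty finite closed sets, the product being the closure of the union.
Suppose that $S$ is represented by rich spaces.
Each of these is homeomorphic to its square, and so by Lemma~\ref{absorb} to the disjoint union of two copies of itself.

Since $a$ divides $c_{i}d_{i}$, we have $X_{a} \sqsubseteq X_{c_{i}} \times X_{d_{i}}$.
Thus $X_{a}$ is a finite disjoint union of non-empty rectangles $U \times V$, where $U \sqsubseteq X_{c_{i}}$ and $V \sqsubseteq X_{d_{i}}$.
If $U$ has no isolated points then $U \times V \cong \mathcal{C} \cong U \times 1$, and we may replace $V$ by $1$.
The same applies with $U$ and $V$ interchanged.
We may therefore assume that $U,V \sqsubseteq X_{a}$ in every rectangle.
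Up to homeomorphism, there are only countably many finite lists of such pairs.
Hence the same list serves for two different indices $i$ and $j$.

Put $Z = X_{c_{i}} \times X_{d_{j}}$ and $Z' = X_{a} \times Z$.
Each rectangle in the list embeds as a clopen subset of $Z$, and $Z \cong Z + Z$.
Thus $X_{a} \sqsubseteq Z$, and so $Z' \sqsubseteq Z \times Z \cong Z$.
Since $Z' \cong Z' + Z'$, it follows that $Z \cong Z + Z'$.
But $Z' \cong Z' + Z$ by Lemma~\ref{absorb}.
Hence $Z \cong Z'$, which is impossible because $\{c_{i},d_{j}\}$ and $\{a,c_{i},d_{j}\}$ are different elements of $S$.
\end{proof}

Second, one might ask for a single theorem about semirings that covers both operations.
However, sums and products of spaces obey laws that do not follow from the semiring axioms, even if arbitrary topological spaces are allowed.
Writing products by juxtaposition, suppose that
$$a + b \cong c + d, \qquad x + u \cong y + u, \qquad x + v \cong y + v.$$
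The first homeomorphism gives decompositions $a \cong p + q$, $c \cong p + c'$ and $d \cong q + d'$.
Hence
$$xa + uc + vd \;\cong\; (x+u)p + (x+v)q + uc' + vd' \;\cong\; ya + uc + vd.$$
This conclusion fails in the commutative semiring presented by the three hypotheses.
Indeed, a defining relation can be applied to a homogeneous quadratic polynomial only if two of its monomials share a variable,
and so no relation can be applied to $xa + uc + vd$.
We do not know a usable description of the semirings of countable Boolean algebras,
nor of the remaining semigroups whose representations make essential use of finite spaces.

\end{document}
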